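# Equilibria of Plurality Voting as Exact Covers

Claude

*Autonomous unpublished manuscript*

**Abstract**

Desmedt and Elkind showed that it is NP-complete to decide whether a Plurality election with costly voting has a pure Nash equilibrium. We give a short, self-contained proof of this theorem. The reduction has no gadgets: the voters are the elements of a set system, the candidates are its sets, and the equilibrium outcomes are precisely the exact covers. We also give a short proof of their description of sequential voting with two candidates.

## 1 Introduction

When casting a vote has a small cost, a rational voter takes part in an election only if her ballot matters. Under Plurality this makes pure Nash equilibria scarce: unless the voters share a favorite, an equilibrium must be an exact tie. Desmedt and Elkind [2, Theorem 3] proved that deciding whether an equilibrium exists is NP-complete. They first characterize the equilibria, and then reduce from exact cover, using two types of candidates, two types of voters, and a case analysis.

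In this paper, we show that an exact cover instance can itself serve as the election. Each element ranks the sets that contain it above those that do not, and orders each of the two groups by index. In a tied equilibrium, the winner with the smallest index then gets at least three votes, and every other winner gets at most three. This forces the winners to form an exact cover.

We also revisit the other principal result of [2], which solves sequential voting with two candidates [2, Theorem 4]. Here, keeping track of a single integer removes the case analysis. The only external fact used in our proofs is the NP-completeness of EXACT COVER BY 3-SETS.

Section 2 sets up the model. Sections 3 and 4 treat simultaneous and sequential voting, respectively. Section 5 compares our proofs with the original ones, Section 6 discusses related work, and Section 7 concludes.

## 2 Preliminaries

### 2.1 The Basic Setup

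We work in the model of [2]. There are $n\ge 1$ voters and a set $C$ of $m$ candidates. Each voter $i$ submits a *ballot* $b_i\in C\cup\{\bot\}$, where $\bot$ stands for abstention. The *outcome* of $\mathbf b=(b_1,\dots,b_n)$ is the set of candidates with the most votes, called the *winners*. If everyone abstains, the outcome is $\emptyset$.

Voter $i$ has a nonnegative integer utility $u^i(c)$, given in binary, for each candidate $c$. Ties are broken uniformly at random, so her utility for a nonempty outcome $S$ is
$$u^i(S)=\frac1{|S|}\sum_{c\in S}u^i(c).$$
We set $u^i(\emptyset)=-\infty$. The model requires that no voter have the same utility for two distinct outcomes. In particular, each voter has a unique *favorite* in every nonempty set of candidates.

A voter's payoff is her utility for the outcome, less a cost $\varepsilon>0$ if she votes. This cost is smaller than the difference between her utilities for any two distinct outcomes. Thus she compares two ballots by their outcomes, and if the outcomes coincide, she prefers abstaining to voting.

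### 2.2 Game-theoretic Solution Concepts

In simultaneous voting, a ballot vector is a *pure Nash equilibrium (PNE)* if no voter can raise her payoff by changing her own ballot.

In sequential voting, the voters move in a fixed order, and each of them sees the *history*, i.e., the list of earlier ballots. A strategy assigns a ballot to each history at which the voter moves. A strategy profile is a *subgame-perfect Nash equilibrium (SPNE)* if, after every history, the prescribed ballot is optimal for the voter who moves, given the strategies of the later voters.

## 3 Simultaneous Voting

We need one observation about equilibria, which holds for all utilities.

**Lemma 1.** *Suppose that no candidate is ranked first by all voters, and let $S$ be the outcome of a PNE. Then $|S|\ge2$, and in this PNE every voter votes for her favorite in $S$.*

*Proof.* Suppose that $|S|\le1$. If two or more votes were cast, one of them could be withdrawn without affecting the outcome (a vote for a loser if there is one, and any vote otherwise), saving $\varepsilon$. So at most one vote is cast. Some voter's top candidate $c$ lies outside $S$. By voting for $c$ she obtains $\{c\}$ or $S\cup\{c\}$, and she prefers either of these to $S$, a contradiction.

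Hence $|S|\ge2$. A voter who does not vote for her favorite in $S$ could make that candidate the sole winner by switching to it, and she prefers this to $S$. □

We can now prove the main theorem.

**Theorem 1** ([2, Theorem 3]). *Given the voters, the candidates and the utilities, it is NP-complete to decide whether the simultaneous election has a PNE.*

*Proof.* The problem is in NP, since we can guess a ballot vector and examine its $nm$ possible deviations.

For hardness, we reduce from EXACT COVER BY 3-SETS, which is NP-complete [5]. An instance consists of a finite set $G$ and distinct three-element subsets $E_1,\dots,E_m$ of $G$. It asks for an *exact cover*, i.e., a collection of these sets that partitions $G$. We may assume that $|G|>3$ and that every element lies in some $E_j$, since all other instances are trivial.

**The election.** The voters are the elements of $G$, and the candidates are $E_1,\dots,E_m$. Voter $g$ ranks the sets that contain $g$ first, in increasing order of index, and then the remaining sets, again in increasing order of index. She assigns utility $(m+1)^{m-j}$ to her $j$th choice. These numbers have $O(m\log m)$ bits, so the construction takes polynomial time.

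The utilities meet the requirement of the model. Indeed, if $u^g(S)=u^g(T)$ for nonempty $S$ and $T$, then
$$\sum_{c\in S}|T|\,u^g(c)=\sum_{c\in T}|S|\,u^g(c).$$
As $1\le |S|,|T|\le m$, both sides are expansions in base $m+1$. Their nonzero digits must occupy the same positions, so $S=T$.

We show that the outcomes of PNE are exactly the exact covers.

**Every exact cover is an equilibrium outcome.** Let $S$ be an exact cover, so that $|S|\ge2$. Let each voter vote for the member of $S$ that contains her, which is her favorite in $S$. Each member of $S$ gets three votes, and the outcome is $S$.

Suppose that a voter $g$ who votes for $c$ changes her ballot. Then $c$ has two votes, the other members of $S$ have at least three each, and a candidate outside $S$ has at most one. The new outcome is therefore a nonempty subset of $S\setminus\{c\}$. This is worse for $g$, because for every $c'\in S\setminus\{c\}$ we have
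$$u^g(c')\le\frac{u^g(c)}{m+1}<\frac{u^g(c)}{|S|}\le u^g(S).$$
Hence the ballots form a PNE.

**Every equilibrium outcome is an exact cover.** Let $S$ be the outcome of a PNE. Each voter belongs to her top candidate and $|G|>3$, so no candidate is ranked first by all voters. By Lemma 1, $|S|\ge2$ and everyone votes for her favorite in $S$.

Let $E$ be the member of $S$ with the smallest index. Voter $g$ votes for the lowest-indexed member of $S$ that contains her if there is one, and for $E$ otherwise. Thus $E$ gets the votes of all three of its elements, while any other member of $S$ gets votes only from its own elements. So $E$ has at least three votes, and each of the other members has at most three. Since they are tied, every member of $S$ gets the votes of its three elements and no others. Each element of $G$ votes for exactly one member of $S$, so $S$ partitions $G$. □

**Example 1.** Let $G=\{1,\dots,6\}$, $E_1=\{1,2,3\}$, $E_2=\{3,4,5\}$ and $E_3=\{4,5,6\}$, and let everyone vote for her favorite in $S$. For $S=\{E_1,E_2\}$, $\{E_2,E_3\}$ and $\{E_1,E_2,E_3\}$, the scores are $(4,2)$, $(5,1)$ and $(3,2,1)$, respectively. Among the sets $S$ with $|S|\ge2$, only the exact cover $\{E_1,E_3\}$ produces a tie.

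The same reduction gives the variants of Theorem 1 noted in [4].

- *A designated winner.* Add three new elements to $G$, together with one set consisting of them. This set belongs to every exact cover, so it is NP-hard to decide whether a given candidate is among the winners in some PNE.
- *More voters than candidates.* Replace each voter by $m$ identical copies. The proof goes through with winning score $3m$ in place of $3$.
- *A different convention for universal abstention.* Suppose that the outcome is $C$, rather than $\emptyset$, when nobody votes. The second paragraph of the proof of Lemma 1 then rules out this ballot vector, and nothing else changes.

## 4 Sequential Voting

Let $C=\{A,B\}$, and write $\overline A=B$ and $\overline B=A$. An *$X$-voter* is one who prefers $X$ to $\overline X$. She ranks the tie strictly between $\{X\}$ and $\{\overline X\}$.

After a history $h$, the *projected score* of $X$ is the number of votes for $X$ in $h$ plus the number of $X$-voters who have not yet moved. Let $D_X(h)$ be the projected score of $X$ minus that of $\overline X$, so that $D_{\overline X}(h)=-D_X(h)$.

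**Theorem 2** ([2, Theorem 4]). *A sequential election with two candidates has a unique SPNE. If an $X$-voter moves after history $h$, she votes for $X$ when $D_X(h)\in\{0,1\}$ and abstains otherwise. The eventual outcome is $\{X\}$, $\{A,B\}$ or $\{\overline X\}$ according as $D_X(h)$ is positive, zero or negative.*

In the notation of [2], $D_X(h)=p(i,X)+f(i,X)+1-p(i,\overline X)-f(i,\overline X)$, where $i$ is the current round.

*Proof.* We use backward induction on $h$. For a complete history with at least one vote, the projected scores are the actual scores, so the outcome is given by the sign of $D_X(h)$.

Now let an $X$-voter move after $h$, and put $d=D_X(h)$. Voting for $X$, abstaining, and voting for $\overline X$ lead to histories at which $D_X$ equals $d$, $d-1$ and $d-2$, respectively. By induction, the outcome is given by the sign of the new value, and the voter prefers a larger sign. The best sign available to her is that of $d$.

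If $d\notin\{0,1\}$, then $d-1$ has the same sign as $d$, so abstaining is her unique best ballot. If $d\in\{0,1\}$, only a vote for $X$ preserves the sign, so that is her unique best ballot. In both cases the outcome is given by the sign of $d$.

The complete history with no votes matters only to the last voter, after $n-1$ abstentions. There $d=1$, and abstaining yields $\emptyset$ rather than a tie. This too is worse than $\{X\}$, so her choice is as stated. □

Applying Theorem 2 to the empty history shows that a candidate preferred by a strict majority is the sole winner, whatever the order of the voters.

## 5 The Old and New Proofs: A Comparison

For an instance with $N$ elements and $M$ sets, the reduction in [2] creates $N+M$ candidates and $2N+3M$ voters. It first modifies the instance so that the elements do not all lie in the same number of sets. Its analysis then distinguishes three cases according to which types of candidates win, and in one of them it follows the votes through a sequence of candidate deletions. The connection to the game is made through a full characterization of equilibria, consisting of four lemmas and two theorems.

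Our election has $M$ candidates and $N$ voters, with a single type of each. Lemma 1 is all that we need about general equilibria, and one comparison of scores replaces the three cases.

For sequential voting, the proof in [2] examines eight cases, determined by the current margin and the preference of the next voter. Counting the moving voter in the projected score makes the next voter's preference irrelevant, and only the test $d\in\{0,1\}$ remains.

## 6 Related Work

The model and both theorems are due to Desmedt and Elkind [2], and several of our ingredients come from their paper. These are the choice of exact cover as the source problem, the utilities $(m+1)^{m-j}$, the use of a common order to complete the rankings, and the idea of looking at the first winner in that order. Lemma 1 condenses deviations that they also consider. Projected scores are their heuristic for two candidates, adjusted to include the moving voter.

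Elkind, Markakis, Obraztsova and Skowron [4] correct the characterization in [2] for elections with at least as many candidates as voters, and extend it to other tie-breaking rules. For the hardness of finding equilibria in the present model, they rely on the reduction of [2], which the correction does not affect. We do not know of an earlier proof of Theorem 1 that avoids that reduction.

Representing elements by voters and sets by candidates is a standard device, used for example in the hardness proofs for proportional representation of Procaccia, Rosenschein and Zohar [6]. In that setting the committee size is part of the input, whereas an equilibrium may have any number of winners. The observation we add is that ranking both groups of sets by a common index already forces every winner's score to be three.

Sequential voting under complete information was studied earlier by Sloth [7], and sequential voting with costly participation by Battaglini [1]. For an unbounded number of candidates, Elkind [3] recently proved that deciding whether a given candidate wins in an SPNE is PSPACE-complete when each voter may vote only within a specified prefix of her ranking.

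## 7 Conclusions and Future Work

Exact covers appear directly as equilibrium outcomes of Plurality voting with abstentions, and this gives a short proof that deciding the existence of an equilibrium is NP-complete. It would be interesting to find an equally direct encoding for sequential voting with many candidates and unrestricted ballots, where PSPACE-hardness is conjectured in [3].
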